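\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{para}[thm]{}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\m}{\mathfrak m}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\tG}{\widetilde G}

\title{Embedding problems for extensions\\ with small depth of ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In characteristic $p$, every embedding problem whose kernel $N$ is a $p$-group has a solution. We prove the same over a henselian valued field of mixed characteristic when the depth of ramification is less than $v(p)/|N|$. For abelian $N$, the order can be replaced by the exponent. Both bounds are sharp. This answers a question of Xiao and Zhukov.
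\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\begin{para}\label{setting}
Let $K$ be a henselian valued field of characteristic $0$ and residue characteristic $p>0$. Its valuation $v$ is real-valued, is normalized by $v(p)=1$, and is extended to an algebraic closure $\bar K$. The valuation need not be discrete, and the residue field need not be perfect. Let $L/K$ be a finite Galois extension with group $G$, and let $\rho\colon G_K=\Gal(\bar K/K)\to G$ be the projection. Let $f\colon\tG\to G$ be a surjection of finite groups with kernel $N$. A \emph{solution} of the embedding problem $(L/K,f)$ is a continuous homomorphism $G_K\to\tG$ lifting $\rho$. A solution is \emph{proper} if it is surjective.

Over a field of characteristic $p$, a solution exists whenever $N$ is a $p$-group (\cite{Wi}, \cite[I.3.4, II.2.2]{CG}). We prove that this remains true over $K$ if the ramification of $L/K$ is small.
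\end{para}

\begin{para}\label{question}
We measure ramification by Hyodo's \emph{depth} \cite{Hy}. For a finite extension $L/K$, it is the real number
\[
d(L/K)=\inf_{x\in L^\times}\bigl(v(\Tr_{L/K}x)-v(x)\bigr)
=\inf\{-v(\theta)\mid \theta\in L,\ \Tr_{L/K}\theta=1\}\geq0 .
\]
Xiao and Zhukov ask the following question \cite[Section 11]{XZ}. Given $f$, is there a constant $\varepsilon_f>0$ such that $(L/K,f)$ has a solution whenever $K$ is a complete discrete valuation field of mixed characteristic and $d(L/K)<\varepsilon_f$? We keep the prime $p$ fixed throughout. We write $\Phi(N)$ for the Frattini subgroup of $N$, and $\Phi^\ell(N)$ for its $\ell$-th iterate.
\end{para}

\begin{thm}\label{main}
Assume that $N$ is a $p$-group. Then $(L/K,f)$ has a solution in each of the following cases.
\begin{enumerate}
\item[\rm(1)] $N$ is abelian and killed by $p^n$, and $d(L/K)<p^{-n}$.
\item[\rm(2)] $d(L/K)<1/|N|$.
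\item[\rm(3)] The valuation is discrete, the residue field is perfect, $\Phi^\ell(N)=1$ with $\ell\geq1$, and $d(L/K)<p^{-1}(p+2)^{1-\ell}$.
\end{enumerate}
\end{thm}

None of these bounds depends on $G$. The bounds in (1) and (2) cannot be increased: for $f\colon\Z/p^{k+n}\to\Z/p^k$ with $k,n\geq1$, the largest possible $\varepsilon_f$ is exactly $p^{-n}$ (Proposition \ref{sharp}). We do not claim that the bound in (3) is sharp. Proper solutions are treated in Corollary \ref{proper}.

For an arbitrary kernel, the answer to the question is as follows. Here $|N|_p$ is the order of a Sylow $p$-subgroup of $N$. A $G$-extension is a Galois extension of fields together with an identification of its group with $G$.

\begin{thm}\label{general}
For a surjection $f\colon\tG\to G$ of finite groups with kernel $N$, the following conditions are equivalent.
\begin{enumerate}
\item[\rm(i)] There is $\varepsilon_f>0$ such that $(L/K,f)$ has a solution for every complete discrete valuation field $K$ of mixed characteristic $(0,p)$ and every $G$-extension $L/K$ with $d(L/K)<\varepsilon_f$.
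\item[\rm(ii)] Condition {\rm(i)} holds with $\varepsilon_f=1/|N|_p$.
\item[\rm(iii)] The embedding problem $(l/k,f)$ has a solution for every field $k$ of characteristic $p$ and every $G$-extension $l/k$.
\end{enumerate}
\end{thm}

These conditions can fail if $N$ is not a $p$-group. For example, (iii) fails for $\Z/4\to\Z/2$ and $\F_p((\sqrt t))/\F_p((t))$ when $p\equiv3\bmod4$.

Both theorems rest on the following statement.

\begin{thm}\label{inflation}
Let $n\geq1$ and assume $d(L/K)<p^{-n}$. For every finite $G$-module $M$ killed by $p^n$ and every $q\geq2$, the inflation map $H^q(G,M)\to H^q(G_K,M)$ is zero.
\end{thm}

For instance, a representation $G_K\to GL_r(\F_p)$ which cuts out an extension of depth less than $1/p$ lifts to $GL_r(\Z/p^2)$, whatever $r$ is. Over general fields such a lift need not exist \cite{MS}.

\begin{para}
The closest earlier results known to us are the following.
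\begin{enumerate}
\item[(i)] For cyclic groups, there are Miki's norm criterion \cite{Mi} and the constructions of Vostokov and Zhukov \cite{VZ}; see also \cite{Zh}. In particular, a cyclic extension of degree $p$ and of small depth is contained in a cyclic extension of degree $p^2$.
\item[(ii)] Vostokov, Zhukov and Ivanova \cite{VZI} studied Inaba's matrix equation in mixed characteristic. They embedded non-cyclic extensions of degree $p^2$ with small ramification jumps into extensions whose group consists of the unipotent upper triangular $3\times3$ matrices over $\F_p$. Embeddings of elementary abelian extensions of two-dimensional local fields into extensions with unipotent matrix groups are obtained in \cite{ZI}.
\item[(iii)] Deligne \cite{De} and, for imperfect residue fields, Hattori \cite{Ha} identified the extensions with ramification bounded by the absolute ramification index $e$ with extensions of a field of characteristic $p$.
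\end{enumerate}
The solutions in Theorem \ref{main} need not lie in the range of (iii). Suppose that the residue field is perfect and that $L/K$ is cyclic of degree $p$ with a break $u$ such that $e/p<u<e/(p-1)$. Then $d(L/K)<1/p$, but every cyclic extension of degree $p^2$ containing $L$ has an upper break at least $pu>e$.
\end{para}

\begin{para}
We outline the proof. The only information about $L/K$ used for Theorem \ref{inflation} is an element $\theta$ of trace $1$ with a small pole. In Section \ref{s:witt} we replace the conjugates of $\theta$ by variables over $\F_p$, and solve the relevant Artin--Schreier--Witt cochain equations with bounds on degrees. In Section \ref{s:inflation} we specialize the variables to the tilt of the completion of $\bar K$. This specialization is Galois equivariant only up to an error. The error is harmless except in the last Witt component, which we remove by an iteration involving Frobenius. The iteration terminates when $-v(\theta)<p^{-n}$.

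For non-abelian kernels we also need solutions whose depth is controlled. These are constructed in Section \ref{s:elementary} for elementary abelian kernels. Theorems \ref{main} and \ref{general} are deduced in Section \ref{s:proofs}.

Tensor products are over $\Z$. We use inhomogeneous cochains, and $\delta$ denotes the coboundary.
\end{para}

\section{Depth of ramification}\label{s:depth}

We collect some standard facts, and then give the example which shows sharpness.

\begin{lem}\label{depth}
Let $L/K$ be a finite extension.
\begin{enumerate}
\item[\rm(1)] If $K\subset K'\subset L$, then $d(K'/K)\leq d(L/K)\leq d(L/K')+d(K'/K)$.
\item[\rm(2)] If $L/K$ is Galois and $K'/K$ is algebraic, then $d(LK'/K')\leq d(L/K)$.
\item[\rm(3)] If $L/K$ is Galois and tamely ramified, then $d(L/K)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $\theta$ has trace $1$ for $L/K$, then $\Tr_{L/K'}\theta$ has trace $1$ for $K'/K$ and has valuation at least $v(\theta)$. The product of elements of trace $1$ for $L/K'$ and for $K'/K$ has trace $1$ for $L/K$.

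(2) Let $H\subset G=\Gal(L/K)$ be the group of $LK'/K'$. If $\Tr_{L/K}\theta=1$, then the sum of the $g\theta$, over representatives $g$ of $H\backslash G$, has trace $1$ for $LK'/K'$.

(3) By (1), we may assume that $L/K$ is unramified or of degree prime to $p$. In both cases some element of the valuation ring has a unit as its trace.
\end{proof}

\begin{lem}\label{classical}
Assume that the valuation is discrete, with prime element $\pi$, and that the residue field is perfect. For a finite Galois extension $L/K$ with upper ramification groups $G^u$, we have
\[
d(L/K)=v(\pi)\int_0^\infty\Bigl(1-\frac1{|G^u|}\Bigr)du .
\]
\end{lem}

\begin{proof}
Let $e$ be the ramification index of $L/K$ and let $\m_L^D$ be its different. The trace of $\m_L^j$ is $\m_K^{\lfloor(j+D)/e\rfloor}$ \cite[III, \S3]{CL}, so $d(L/K)=(D-e+1)v(\pi)/e$. By \cite[IV, \S1]{CL}, we have $D-e+1=\int_0^\infty(|G_t|-1)\,dt$. In the upper numbering, $dt=(e/|G^u|)\,du$.
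\end{proof}

The next lemma is the usual averaging argument, as in \cite[\S3]{Ta}.

\begin{lem}\label{average}
Let a finite group $G$ act on a commutative ring $A$. Let $\theta\in A$ and put $t=\sum_{g\in G}g\theta$. Let $B,B'\subset A$ be $G$-stable additive subgroups with $\theta B\subset B'$. For every $G$-module $M$ and every $q\geq1$, multiplication by $t$ induces the zero map $H^q(G,M\otimes B)\to H^q(G,M\otimes B')$.
\end{lem}

\begin{proof}
Let $G$ act on $\Z[G]\otimes M\otimes B$ through the first factor. This module has no cohomology in positive degrees. Multiplication by $t$ factors through it by the equivariant maps $x\mapsto\sum_g g\otimes g^{-1}x$ and $g\otimes y\mapsto g(\theta y)$.
\end{proof}

\begin{prop}\label{sharp}
Let $k,n\geq1$ and let $K=\Q_p(\zeta)$, where $\zeta$ is a root of unity of order $p^n$. There is a cyclic extension $L/K$ of degree $p^k$ with $d(L/K)=p^{-n}$ for which the embedding problem $\Z/p^{k+n}\to\Z/p^k$ has no solution.
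\end{prop}

\begin{proof}
Put $\pi=\zeta-1$ and $U^i=1+\m_K^i$. Then $K^\times=\pi^{\Z}\times\mu_{p-1}\times U^1$, and $\zeta$ generates the group $U^1/U^2$ of order $p$. Let $\chi\colon K^\times\to\Z/p^k$ be the homomorphism which is trivial on $\mu_{p-1}U^2$ and satisfies $\chi(\pi)=1$ and $\chi(\zeta)=p^{k-1}$. Let $L$ correspond to $\chi$ by local class field theory. Then $G^u$ has order $p$ for $0<u\leq1$ and is trivial for $u>1$. Since $v(\pi)=1/((p-1)p^{n-1})$, Lemma \ref{classical} gives $d(L/K)=p^{-n}$.

A solution would give a lift $\tilde\chi\colon K^\times\to\Z/p^{k+n}$ of $\chi$. The element $\tilde\chi(\zeta)$ is killed by $p^n$, so it is divisible by $p^k$. This contradicts $\chi(\zeta)\neq0$.
\end{proof}

\section{Elementary abelian kernels}\label{s:elementary}

We keep the notation of \ref{setting}. By the depth of a continuous homomorphism from $G_K$ to a finite group, we mean the depth over $K$ of the fixed field of its kernel.

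\begin{prop}\label{elementary}
Assume that $N$ is elementary abelian of order $p^r$ and that $d(L/K)<\varepsilon\leq1/(p+1)$. Then $(L/K,f)$ has a solution of depth less than
\[
\bigl(1+r(p-p^{-1})\bigr)\varepsilon .
\]
If the valuation is discrete and the residue field is perfect, this solution also has depth less than $(p+2)\varepsilon$.
\end{prop}

The proof uses Artin--Schreier equations in characteristic $0$, which go back to MacKenzie and Whaples \cite{MW}. Put $\m=\{x\in\bar K\mid v(x)>0\}$, and put $J_s=\{x\in\bar K\mid v(x)\geq-s\}$ for $s\geq0$. Write $\wp(x)=x^p-x$.

\begin{lem}\label{AS}
Let $0\leq s<1$.
\begin{enumerate}
\item[\rm(1)] We have an exact sequence of discrete $\F_p[G_K]$-modules
\[
0\longrightarrow\F_p\longrightarrow J_{s/p}/\m\overset{\wp}{\longrightarrow}J_s/\m\longrightarrow0 .
\]
\item[\rm(2)] Let $K'/K$ be finite, let $a\in K'\cap J_s$, and let $z\in\bar K$ satisfy $\wp(z)=a$. Let $\chi_a\colon G_{K'}\to\F_p$ be the image of $a$ under the connecting map of {\rm(1)}. Then $K'(z)$ is the fixed field of $\ker\chi_a$, and $d(K'(z)/K')\leq(1-p^{-1})s$.
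\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $pJ_s\subset\m$. For $x,y\in J_{s/p}$, the element $(x+y)^p-x^p-y^p$ lies in $pJ_s$. Hence $\wp$ is well defined and additive. Every root of $X^p-X-a$ with $a\in J_s$ lies in $J_{s/p}$, so $\wp$ is surjective. If $\wp(x)\in\m$, then $v(x)\geq0$ and the residue class of $x$ lies in $\F_p$.

(2) The coefficients of $\wp(z+X)-a$ are congruent modulo $\m$ to those of $X^p-X$. So $X^p-X-a$ has exactly one root in each class $z+i+\m$ with $i\in\F_p$. Since $\chi_a(\sigma)$ is the class of $\sigma z-z$, the first assertion follows. If $z\notin K'$, then $X^p-X-a$ is its minimal polynomial, and Newton's identities give $\Tr(z^{p-1})=p-1$. This is a unit, and $v(z^{p-1})\geq-(1-p^{-1})s$.
\end{proof}

\begin{para}
We prove Proposition \ref{elementary}. Choose $\theta\in L$ of trace $1$ with $d:=-v(\theta)<\varepsilon$, and put $s=(p+1)d<1$. Write $I_t=L\cap J_t$. Let $c\in Z^2(G,N)$ be a normalized cocycle of the extension $\tG$. Thus $\tG=N\times G$ with the product $(x,g)(y,h)=(x+gy+c(g,h),gh)$.

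By Lemma \ref{average}, we have $c\otimes1=\delta b$ for some $b\in C^1(G,N\otimes I_d)$. Note that $b(1)=c(1,1)\otimes1=0$. The map $\wp\colon I_d/pI_d\to I_{pd}/pI_{pd}$ is additive and equivariant, and it kills $1$. Hence $\wp b\in Z^1(G,N\otimes I_{pd})$. A second application of Lemma \ref{average} gives $a\in N\otimes I_s$ with $\wp b=\delta a$.

Take a basis $\nu_1,\dots,\nu_r$ of $N$ and write $a=\sum\nu_j\otimes a_j$ with $a_j\in I_s$. Choose $z_j\in\bar K$ with $\wp(z_j)=a_j$, and put $z=\sum\nu_j\otimes z_j\in N\otimes(J_{s/p}/\m)$. Since $d\leq s/p$, we may inflate $b$ and form the continuous cochain
\[
\beta=b-\delta z\in C^1\bigl(G_K,N\otimes(J_{s/p}/\m)\bigr).
\]
It is killed by $\wp$, so it takes values in $N$ by Lemma \ref{AS}(1). Its coboundary is the inflation of $c$. Therefore $\sigma\mapsto(-\beta(\sigma),\rho(\sigma))$ is a solution.

This solution is trivial on the absolute Galois group of $L'=L(z_1,\dots,z_r)$. By Lemma \ref{depth}(1), its depth is at most $d+d(L'/L)$. Adjoining the $z_j$ one at a time and using Lemma \ref{AS}(2), we find
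\[
d(L'/L)\leq r(1-p^{-1})s=r(p-p^{-1})d .
\]
This proves the first assertion.

Now assume that the valuation is discrete and the residue field is perfect. Let $\pi_L$ be a prime element of $L$. By Lemmas \ref{classical} and \ref{AS}(2), the group $\Gal(L(z_j)/L)^u$ is trivial for $u>s/v(\pi_L)$. The upper numbering is compatible with quotients, so the same holds for $\Gal(L'/L)^u$. Lemma \ref{classical} then gives $d(L'/L)\leq s=(p+1)d$, which proves the second assertion.\qed
\end{para}

\section{Witt vectors of bounded degree}\label{s:witt}

\begin{para}\label{ring}
In this section $G$ is a finite group and $n\geq1$. Let $X_g$ $(g\in G)$ be variables, and put
\[
T=\sum_{g\in G}X_g,\qquad R=\F_p[X_g\,;\,g\in G][T^{-1}],\qquad Y_g=X_g/T .
\]
The group $G$ acts on $R$ by $hX_g=X_{hg}$. We have $\sum_gY_g=1$. The subring generated by the $Y_g$ is the universal $\F_p$-algebra with an action of $G$ and an element of trace $1$; for $p$-groups it is studied in \cite{FW}. Let $R_k$ be the span of the monomials of degree at most $k$ in the $Y_g$.

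We write $F$ and $V$ for the Frobenius and the Verschiebung on Witt vectors of length $n$, and $[x]=(x,0,\dots,0)$. For integers $a_0,\dots,a_{n-1}\geq0$ with $pa_{i-1}\leq a_i$, put
\[
W(a_0,\dots,a_{n-1})=\{(x_0,\dots,x_{n-1})\in W_n(R)\mid x_i\in R_{a_i}\text{ for all }i\}.
\]
This is a variant of Brylinski's filtration \cite{Br}. If the $j$-th components are given weight $p^j$, the $i$-th component of a sum or a difference of Witt vectors is homogeneous of weight $p^i$. Hence $W(a_0,\dots,a_{n-1})$ is a $G$-stable subgroup. Finally, put
\[
k_i=1+p+\dots+p^i,\qquad m=k_n-1=p+\dots+p^n,\qquad \mathcal W=W(k_1,\dots,k_{n-1},m).
\]
For $n=1$ this means $\mathcal W=R_p$.
\end{para}

\begin{prop}\label{universal}
Let $\Lambda$ be a $G$-module which is free of finite rank over $\Z$, and let $c\in Z^2(G,\Lambda)$. There are $b\in C^1(G,\Lambda\otimes\mathcal W)$, $a\in\Lambda\otimes\mathcal W$ and $\xi\in Z^1(G,\Lambda\otimes R_m)$ such that
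\[
\delta b=c\otimes1,\qquad (F-1)b=\delta a+V^{n-1}\xi .
\]
Here $V^{n-1}\colon R\to W_n(R)$ is the additive map $x\mapsto(0,\dots,0,x)$.
\end{prop}

We deduce this from the following lemma.

\begin{lem}\label{components}
Let $l_0,\dots,l_{n-1}$ be positive integers with $l_i>pl_{i-1}$. For $0\leq j\leq n$, put
\[
W^j=W(l_0,\dots,l_{j-1},\,l_j-1,\dots,l_{n-1}-1).
\]
Let $q\geq1$. Every element of $Z^q(G,\Lambda\otimes W^0)$ is cohomologous, with coefficients in $\Lambda\otimes W^j$, to a cocycle with values in $\Lambda\otimes(W^j\cap V^jW_n(R))$. In particular, it is a coboundary with coefficients in $\Lambda\otimes W^n$.
\end{lem}

\begin{proof}
We use induction on $j$. Let $j<n$, and let $\gamma$ be a cocycle with values in $\Lambda\otimes(W^j\cap V^jW_n(R))$. Its $j$-th component is a cocycle with values in $\Lambda\otimes R_{l_j-1}$. By Lemma \ref{average} with $\theta=Y_1$, this component is the coboundary of a cochain $\eta$ with values in $\Lambda\otimes R_{l_j}$. Taking the $j$-th component gives an exact sequence of $G$-modules
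\[
0\to W^{j+1}\cap V^{j+1}W_n(R)\to W^{j+1}\cap V^jW_n(R)\to R_{l_j}\to0,
\]
and it remains exact after tensoring with $\Lambda$. Lift $\eta$ to a cochain $\tilde\eta$ with values in the middle term. Then $\gamma-\delta\tilde\eta$ has values in the left term.
\end{proof}

\begin{para}
We prove Proposition \ref{universal}. Note that $k_i=pk_{i-1}+1$. First take $l_i=k_i$ in Lemma \ref{components}. Since $W_n(\F_p)\subset W^0$, we obtain a cochain $b$ with values in $\Lambda\otimes W(k_0,\dots,k_{n-1})$ such that $\delta b=c\otimes1$. As $F$ fixes $c\otimes1$, the cochain $(F-1)b$ is a cocycle. It has values in $\Lambda\otimes W(pk_0,\dots,pk_{n-1})$.

Next take $l_i=k_{i+1}$. Then $W^0=W(pk_0,\dots,pk_{n-1})$ and $W^{n-1}=\mathcal W$. The lemma with $j=n-1$, applied to $(F-1)b$, gives $a$ and $\xi$.\qed
\end{para}

\section{Vanishing of the inflation map}\label{s:inflation}

In this section we prove Theorem \ref{inflation}. We use the notation of \ref{ring} for $G=\Gal(L/K)$, and we put $\kappa=p/(p-1)$. Thus $p(\kappa-1)=\kappa$.

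\begin{para}\label{tilt}
Let $C$ be the completion of $\bar K$, and let $E=\varprojlim_{x\mapsto x^p}C$ be its tilt \cite[Section 3]{Sc}. The projection $E\to C$, $x\mapsto x^\sharp$, is multiplicative, surjective and $G_K$-equivariant. The field $E$ is algebraically closed of characteristic $p$, and it is complete for the valuation $v(x)=v(x^\sharp)$. The group $G_K$ acts on $E$ continuously and preserves $v$.

The map $\sharp$ induces a ring homomorphism $\mathcal O_E\to\mathcal O_C/p$. Dividing by a term of least valuation, we obtain
\begin{equation}\label{additive}
v\Bigl(\bigl(\textstyle\sum x_i\bigr)^\sharp-\sum x_i^\sharp\Bigr)\geq1+\min_i v(x_i)
\end{equation}
for every finite family $(x_i)$ in $E$. If $x^\sharp=1$, then $(x^{1/p})^\sharp$ is a $p$-th root of unity, so $v(x^{1/p}-1)\geq1/(p-1)$. Hence
\begin{equation}\label{unity}
x^\sharp=1\quad\Longrightarrow\quad v(x-1)\geq\kappa .
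\end{equation}

For $x,y\in E$, the $j$-th component of the Witt vector $[x]-[y]$ is given by a homogeneous polynomial of degree $p^j$ in $\F_p[x,y]$ which is divisible by $x-y$. If $v(x),v(y)\geq-s$, it follows that
\begin{equation}\label{teich}
v\bigl(([x]-[y])_j\bigr)\geq v(x-y)-(p^j-1)s .
\end{equation}

Let $W_n(\m_E)$ be the group of Witt vectors all of whose components have positive valuation, and put $Q=W_n(E)/W_n(\m_E)$. This group is generated by the elements $V^i[x]$, so \eqref{teich} shows that it is a discrete $G_K$-module. The map $F-1$ is surjective on $W_n(E)$, with kernel $\Z/p^n$. It is bijective on $\m_E$, and hence on $W_n(\m_E)$. We obtain an exact sequence
\begin{equation}\label{ASW}
0\longrightarrow\Z/p^n\longrightarrow Q\xrightarrow{\,F-1\,}Q\longrightarrow0 .
\end{equation}
\end{para}

\begin{para}\label{specialize}
Assume $d(L/K)<p^{-n}$, and choose $\theta\in L$ of trace $1$ with $d:=-v(\theta)<p^{-n}$. We have $d\geq0$. Since $m+\kappa=p^n\kappa$, the inequality $d<p^{-n}$ is equivalent to
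\begin{equation}\label{threshold}
md<\kappa(1-d).
\end{equation}
As $\kappa>1$, it implies
\begin{equation}\label{room}
(m+1)d<\kappa .
\end{equation}

For each $g\in G$, choose $x_g\in E$ with $x_g^\sharp=g\theta$. Put $t=\sum_gx_g$. For $\sigma\in G_K$, the elements $\sigma x_g$ and $x_{\rho(\sigma)g}$ have the same image under $\sharp$. By \eqref{unity} and \eqref{additive}, we have
\begin{equation}\label{estimates}
\begin{aligned}
v(x_g)&=-d, &\qquad v(\sigma x_g-x_{\rho(\sigma)g})&\geq\kappa-d,\\
v(1-t)&\geq1-d, & v(\sigma t-t)&\geq\kappa-d .
\end{aligned}
\end{equation}
In particular $v(t)=0$, and $X_g\mapsto x_g$ defines a ring homomorphism $\ev\colon R\to E$.

The map $\ev$ need not be equivariant. To measure the error, we define, for real numbers $s$ and $w$, the set $B(s,w)$ of all $P\in R$ such that
\[
v\bigl(\ev(\rho(\sigma)P)\bigr)\geq-s
\quad\text{and}\quad
v\bigl(\sigma\ev(P)-\ev(\rho(\sigma)P)\bigr)\geq w-s
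\qquad\text{for all }\sigma\in G_K .
\]
It is an additive subgroup, increasing in $s$ and decreasing in $w$.
\end{para}

\begin{lem}\label{precision}
The groups $B(s,w)$ have the following properties.
\begin{enumerate}
\item[\rm(1)] $B(s,w)$ is $G$-stable, and $B(s,w)\cdot B(s',w)\subset B(s+s',w)$.
\item[\rm(2)] $X_g\in B(d,\kappa)$, and $R_k\subset B(kd,\kappa-d)$ for all $k\geq0$.
\item[\rm(3)] $R_m\subset B(md,\kappa)$, and $(1-T)^p\in B(-p(1-d),\kappa)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Put $\Delta_\sigma(P)=\sigma\ev(P)-\ev(\rho(\sigma)P)$. The two assertions follow from the identities
\begin{align*}
\Delta_\sigma(\rho(\tau)P)&=\Delta_{\sigma\tau}(P)-\sigma\Delta_\tau(P),\\
\Delta_\sigma(PP')&=\Delta_\sigma(P)\cdot\sigma\ev(P')+\ev(\rho(\sigma)P)\cdot\Delta_\sigma(P').
\end{align*}

(2) By \eqref{estimates}, we have $X_g\in B(d,\kappa)$ and $T^{-1}\in B(0,\kappa-d)$. Hence $Y_g\in B(d,\kappa-d)$, and we apply (1).

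(3) Since $E$ has characteristic $p$, we have
\[
v(\sigma t^p-t^p)\geq p(\kappa-d)=\kappa+p(1-d).
\]
Together with $v(1-t^p)\geq p(1-d)$, this proves the assertion about $(1-T)^p=1-T^p$. It also shows that $T^{-p}\in B(0,\kappa)$. An element of $R_m$ is the product of $T^{-m}$ and a homogeneous polynomial of degree $m$ in the $X_g$. Since $p$ divides $m$, it lies in $B(md,\kappa)$.
\end{proof}

\begin{lem}\label{equivariant}
The additive map $\mathcal W\to Q$ induced by $\ev$ is $G_K$-equivariant, where $G_K$ acts on $\mathcal W$ through $\rho$.
\end{lem}

\begin{proof}
The group $\mathcal W$ is generated by elements $V^i[P]$ with $P\in R_k$ and $p^{n-1-i}k\leq m$. Put $x=\sigma\ev(P)$ and $y=\ev(\rho(\sigma)P)$. For $j\leq n-1-i$, Lemma \ref{precision}(2), \eqref{teich} and \eqref{room} give
\[
v\bigl(([x]-[y])_j\bigr)\geq(\kappa-d-kd)-(p^j-1)kd\geq\kappa-(m+1)d>0 .
\]
Hence $V^i[x]-V^i[y]\in W_n(\m_E)$.
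\end{proof}

Let $\Lambda$ be a $G$-module which is free of finite rank over $\Z$. Tensoring \eqref{ASW} with $\Lambda$ gives a connecting map
\[
\partial\colon H^1(G_K,\Lambda\otimes Q)\to H^2(G_K,\Lambda/p^n).
\]
It kills the image of $F-1$, so $\partial\circ F=\partial$. Let $\iota\colon R\to Q$ be the additive map $P\mapsto(0,\dots,0,\ev(P))$. It satisfies $\iota(P^p)=F\iota(P)$. It is equivariant on $B(s,\kappa)$ if $s<\kappa$, and it vanishes on $B(s,\kappa)$ if $s<0$. In what follows, cochains of $G$ are inflated to $G_K$ without change of notation.

\begin{prop}\label{last}
For every $\xi\in Z^1(G,\Lambda\otimes R_m)$, we have $\partial(\iota\xi)=0$.
\end{prop}

\begin{proof}
Let $F$ act on $\Lambda\otimes R$ by $\lambda\otimes P\mapsto\lambda\otimes P^p$. Define cochains $\xi_j$ and real numbers $s_j$ by
\[
\xi_0=\xi,\quad \xi_{j+1}=F\bigl((1-T)\xi_j\bigr)=(1-T)^pF\xi_j,
\qquad s_0=md,\quad s_{j+1}=ps_j-p(1-d).
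\]
Since $T$ is $G$-invariant, each $\xi_j$ is a cocycle. By Lemma \ref{precision}(1) and (3), it has values in $\Lambda\otimes B(s_j,\kappa)$. The relation $p(\kappa-1)=\kappa$ gives
\[
s_j-\kappa(1-d)=p^j\bigl(md-\kappa(1-d)\bigr).
\]
By \eqref{threshold}, the sequence $s_j$ decreases to $-\infty$. By \eqref{room}, we therefore have $s_j+d<\kappa$ for all $j$.

Apply Lemma \ref{average} to the element $X_1\in B(d,\kappa)$, whose trace is $T$. It shows that $T\xi_j$ is a coboundary with coefficients in $\Lambda\otimes B(s_j+d,\kappa)$. The map $\iota$ is equivariant on this module, so $\iota\xi_j$ and $\iota((1-T)\xi_j)$ are cohomologous cocycles. Hence
\[
\partial(\iota\xi_j)=\partial\bigl(\iota((1-T)\xi_j)\bigr)=\partial\bigl(F\iota((1-T)\xi_j)\bigr)=\partial(\iota\xi_{j+1}).
\]
For large $j$ we have $s_j<0$, and then $\iota\xi_j=0$.
\end{proof}

\begin{para}
We prove Theorem \ref{inflation}. Embed $M$ in $M'=\Hom(\Z[G],M)$. The connecting map $H^{q-1}(G,M'/M)\to H^q(G,M)$ is surjective and commutes with inflation, and $M'/M$ is killed by $p^n$. So it suffices to treat $q=2$.

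Take a resolution $P_\bullet\to\Z$ by free $\Z[G]$-modules of finite rank, and let $\Lambda$ be the kernel of $P_1\to P_0$. A class in $H^2(G,M)$ is represented by a map $P_2\to M$ which factors through $\Lambda$. It is therefore the image of a class in $H^2(G,\Lambda)$ under a map $\Lambda\to\Lambda/p^n\to M$. Thus it suffices to show that every $c\in Z^2(G,\Lambda)$ becomes trivial in $H^2(G_K,\Lambda/p^n)$.

Choose $b$, $a$ and $\xi$ as in Proposition \ref{universal}. By Lemma \ref{equivariant}, we have the following identities of cochains of $G_K$ with values in $\Lambda\otimes Q$:
\[
\delta\ev(b)=c\otimes1,\qquad (F-1)\ev(b)=\delta\ev(a)+\iota\xi .
\]
The first says that the class of $c$ in $H^2(G_K,\Lambda/p^n)$ is $\partial((F-1)\ev(b))$. By the second, this class equals $\partial(\iota\xi)$, which is zero by Proposition \ref{last}.\qed
\end{para}

\section{Solvability of embedding problems}\label{s:proofs}

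\begin{para}
We prove Theorem \ref{main}. If $N$ is abelian, a solution exists if and only if the class of $\tG$ in $H^2(G,N)$ inflates to zero. So (1) follows from Theorem \ref{inflation}.

For (2) and (3) we use the following reduction. The subgroup $\Phi(N)$ is normal in $\tG$. Let $\rho_1$ be a solution for $\tG/\Phi(N)\to G$. Let $G_1$ be its image, and let $\tG_1\subset\tG$ be the inverse image of $G_1$. Then $\rho_1$ and $\tG_1\to G_1$ form an embedding problem with kernel $\Phi(N)$. Each of its solutions is a solution of $(L/K,f)$.

We prove (2) by induction on $|N|$. By (1), we may assume that $N$ is not cyclic. Then $N/\Phi(N)$ has order $p^r$ with $r\geq2$, and
\[
1+r(p-p^{-1})\leq p^r .
\]
Indeed, for $r=2$ this inequality is equivalent to $p(p-1)\geq2$. When $r$ increases by $1$, the left side increases by less than $p$ and the right side by at least $p^2$. Apply Proposition \ref{elementary} to $\tG/\Phi(N)\to G$ with $\varepsilon=1/|N|\leq p^{-2}$. It gives a solution $\rho_1$ of depth less than $p^r/|N|=1/|\Phi(N)|$, and the induction hypothesis applies.

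We prove (3) by induction on $\ell$. The case $\ell=1$ is contained in (1). For $\ell\geq2$, apply the second assertion of Proposition \ref{elementary} with $\varepsilon=p^{-1}(p+2)^{1-\ell}$. It gives a solution $\rho_1$ of depth less than $p^{-1}(p+2)^{2-\ell}$. Since $\Phi^{\ell-1}(\Phi(N))=1$, the induction hypothesis applies.\qed
\end{para}

The next lemma provides the passage to characteristic $p$ needed for Theorem \ref{general}.

\begin{lem}\label{subgroup}
Let $K$ be a complete discrete valuation field of mixed characteristic $(0,p)$. Let $\Omega/K$ be a Galois extension all of whose finite subextensions have depth less than $1$. Then there is a closed subgroup $H\subset G_K$ which surjects onto $\Gal(\Omega/K)$ and is isomorphic to the absolute Galois group of a field of characteristic $p$.
\end{lem}

\begin{proof}
Choose a prime element $\pi$ and a family $(b_i)$ lifting a $p$-basis of the residue field. Let $K_\infty$ be generated over $K$ by compatible systems of $p$-power roots of $\pi$ and of the $b_i$. Put $H=G_{K_\infty}$.

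The field $K_\infty$ is a filtered union of fields obtained from $K$ by finitely many steps $K'\subset K'(y)$. In each step, $y^p$ is either a prime element of $K'$ or a unit of $K'$ whose residue class is not a $p$-th power. For $x=\sum_{j=0}^{p-1}a_jy^j$ with $a_j\in K'$, we then have $v(x)=\min_jv(a_jy^j)$ and $\Tr x=pa_0$. Hence $\mathcal O_{K'(y)}=\mathcal O_{K'}[y]$ and $d(K'(y)/K')=1$. By Lemma \ref{depth}(1) and (2), every finite subextension of $K'\Omega/K'$ has depth less than $1$. So $K'(y)$ is not contained in the Galois extension $K'\Omega$ of $K'$. Having prime degree, it is linearly disjoint from it. Thus $K_\infty$ and $\Omega$ are linearly disjoint over $K$, and $H$ surjects onto $\Gal(\Omega/K)$.

The ring $\mathcal O_K/p$ is generated by its $p$-th powers together with $\pi$ and the $b_i$. The ring $\mathcal O_{K_\infty}$ is generated over $\mathcal O_K$ by the chosen roots. Hence Frobenius is surjective on $\mathcal O_{K_\infty}/p$. The valuation of $K_\infty$ is not discrete, so its completion is a perfectoid field. By \cite[Theorem 3.7]{Sc}, a perfectoid field and its tilt have the same absolute Galois group. Since $K_\infty$ is henselian, this group is $H$.
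\end{proof}

\begin{para}
We prove Theorem \ref{general}. Clearly (ii) implies (i).

Assume (i), and let $l/k$ be a $G$-extension in characteristic $p$. Let $K$ be the field of fractions of a Cohen ring of $k$, and let $L/K$ be the unramified extension with residue extension $l/k$. Its depth is $0$, so $(L/K,f)$ has a solution. To obtain (iii), it suffices to compose this solution with a continuous homomorphic section of $G_K\to G_k$. A compatible system of roots $p^{1/j}$, with $j$ prime to $p$, gives such a section modulo the wild inertia group. It lifts to $G_K$, because the wild inertia group is pro-$p$ and $\operatorname{cd}_p(G_k)\leq1$ \cite[I.3.4, II.2.2]{CG}.

Assume (iii), and let $L/K$ be a $G$-extension as in (i) with $d(L/K)<1/|N|_p$. Let $\Omega$ be the composite of $L$ and the maximal tamely ramified extension of $K$. By Lemma \ref{depth}, every finite subextension of $\Omega/K$ has depth at most $d(L/K)<1$. Choose $H$ as in Lemma \ref{subgroup}. The restriction $\rho|_H$ is surjective, so by (iii) it has a lift $\psi\colon H\to\tG$.

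Let $P$ be the kernel of $H\to\Gal(\Omega/K)$. It lies in the wild inertia group and in $\ker\rho$. Hence $N_0=\psi(P)$ is a $p$-subgroup of $N$, and it is normal in $\tG_0=\psi(H)$. The map $\psi$ induces a surjection
\[
\rho_0\colon G_K\to\Gal(\Omega/K)=H/P\to\tG_0/N_0
\]
which lifts $\rho$. Its depth is at most $d(L/K)<1/|N_0|$. By Theorem \ref{main}(2), it lifts to $\tG_0\subset\tG$. This proves (ii).\qed
\end{para}

We conclude with proper solutions. An additional hypothesis is needed for these, since a $p$-adic field has only finitely many cyclic extensions of degree $p$.

\begin{cor}\label{proper}
Assume that the valuation is discrete, with absolute ramification index $e$. Let $\tG$ be a $p$-group whose minimal number of generators is $r\geq1$. If
\[
d(L/K)+r^2/e<1/|N|,
\]
then $(L/K,f)$ has a proper solution. In particular, it has one if $0<d(L/K)<|N|^{-1}(1+r^2|G|)^{-1}$.
\end{cor}

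\begin{proof}
A positive depth lies in $v(L^\times)$, so it is at least $1/(e|G|)$. Thus the second assertion follows from the first.

Let $\pi$ be a prime element, and let $u_1<\dots<u_r$ be the first $r$ positive integers prime to $p$. We have $u_j\leq2j-1\leq r^2<e$. Lemma \ref{AS} attaches a character $\chi_j\colon G_K\to\F_p$ to $\pi^{-u_j}$. Let $a=\sum c_j\pi^{-u_j}$, with integers $0\leq c_j<p$ not all zero. Then $v(a)$ is negative and does not lie in $p\,v(K^\times)$, so $X^p-X-a$ has no root in $K$. Hence the $\chi_j$ are linearly independent.

Put $h=r-\dim\Hom(G,\F_p)$. Choose $h$ of the $\chi_j$ which are independent modulo $\Hom(G,\F_p)$. Also choose $h$ characters of $\tG$ which form a basis of $\Hom(\tG,\F_p)$ modulo $\Hom(G,\F_p)$. Together with $\rho$ and $f$, these define homomorphisms
\[
\rho_1\colon G_K\to G\times\F_p^h,\qquad f_1\colon\tG\to G\times\F_p^h .
\]
A homomorphism to a finite $p$-group is surjective if and only if it induces an injection on $\Hom(-,\F_p)$. On these groups $\rho_1$ induces an injection and $f_1$ induces a bijection. So both maps are surjective, and every lift of $\rho_1$ along $f_1$ is surjective.

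By Lemmas \ref{depth}(1) and \ref{AS}(2), the depth of $\rho_1$ is at most $d(L/K)+\sum_ju_j/e\leq d(L/K)+r^2/e$. The kernel of $f_1$ is contained in $N$. Hence a lift exists by Theorem \ref{main}(2).
\end{proof}

\begin{thebibliography}{VZI}

\bibitem[Br]{Br} J.-L. Brylinski, \emph{Th\'eorie du corps de classes de Kato et rev\^etements ab\'eliens de surfaces}, Ann. Inst. Fourier \textbf{33} (1983), no.~3, 23--38.

\bibitem[De]{De} P. Deligne, \emph{Les corps locaux de caract\'eristique $p$, limites de corps locaux de caract\'eristique $0$}, in: Repr\'esentations des groupes r\'eductifs sur un corps local, Hermann, Paris, 1984, 119--157.

\bibitem[FW]{FW} P. Fleischmann and C. Woodcock, \emph{Non-linear group actions with polynomial invariant rings and a structure theorem for modular Galois extensions}, Proc. London Math. Soc. \textbf{103} (2011), 826--846.

\bibitem[Ha]{Ha} S. Hattori, \emph{Ramification theory and perfectoid spaces}, Compos. Math. \textbf{150} (2014), 798--834.

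\bibitem[Hy]{Hy} O. Hyodo, \emph{Wild ramification in the imperfect residue field case}, Adv. Stud. Pure Math. \textbf{12} (1987), 287--314.

\bibitem[MW]{MW} R. E. MacKenzie and G. Whaples, \emph{Artin--Schreier equations in characteristic zero}, Amer. J. Math. \textbf{78} (1956), 473--485.

\bibitem[MS]{MS} A. Merkurjev and F. Scavia, \emph{Galois representations modulo $p$ that do not lift modulo $p^2$}, preprint, 2024.

\bibitem[Mi]{Mi} H. Miki, \emph{On $\Z_p$-extensions of complete $p$-adic power series fields and function fields}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{21} (1974), 377--393.

\bibitem[Sc]{Sc} P. Scholze, \emph{Perfectoid spaces}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{116} (2012), 245--313.

\bibitem[Se1]{CL} J.-P. Serre, \emph{Corps locaux}, Hermann, Paris, 1968.

\bibitem[Se2]{CG} J.-P. Serre, \emph{Cohomologie galoisienne}, 5th ed., Lecture Notes in Math. \textbf{5}, Springer, 1994.

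\bibitem[Ta]{Ta} J. Tate, \emph{$p$-divisible groups}, in: Proceedings of a Conference on Local Fields (Driebergen, 1966), Springer, 1967, 158--183.

\bibitem[VZ]{VZ} S. V. Vostokov and I. B. Zhukov, \emph{Some approaches to the construction of abelian extensions for $\mathfrak p$-adic fields}, Amer. Math. Soc. Transl. Ser. 2 \textbf{166} (1995), 157--174.

\bibitem[VZI]{VZI} S. V. Vostokov, I. B. Zhukov and O. Yu. Ivanova, \emph{Inaba extension of complete field of characteristic $0$}, Chebyshevskii Sb. \textbf{20} (2019), no.~3, 124--133.

\bibitem[Wi]{Wi} E. Witt, \emph{Konstruktion von galoisschen K\"orpern der Charakteristik $p$ zu vorgegebener Gruppe der Ordnung $p^f$}, J. Reine Angew. Math. \textbf{174} (1936), 237--245.

\bibitem[XZ]{XZ} L. Xiao and I. Zhukov, \emph{Ramification of higher local fields, approaches and questions}, Algebra i Analiz \textbf{26} (2014), no.~5, 1--63; St. Petersburg Math. J. \textbf{26} (2015), 695--740.

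\bibitem[Zh]{Zh} I. Zhukov, \emph{Explicit abelian extensions of complete discrete valuation fields}, in: Invitation to higher local fields, Geom. Topol. Monogr. \textbf{3} (2000), 117--122.

\bibitem[ZI]{ZI} I. B. Zhukov and O. Yu. Ivanova, \emph{On Inaba extensions for two-dimensional local fields of mixed characteristic}, Zap. Nauchn. Sem. POMI \textbf{513} (2022), 57--73; J. Math. Sci. \textbf{288} (2025), 305--316.

\end{thebibliography}
\end{document}
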